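\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{_{\mathrm{loc}}}
\newcommand{\dimH}{\operatorname{dim}_{\mathcal H}}
\newcommand{\Pdos}{\mathcal P_2}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bG}{\mathbf{\Gamma}}

\begin{document}

\title[A short proof of generic regularity]{A short proof of generic regularity for\\ the thin obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez-Real and Torres-Latorre proved that almost every member of a monotone family of solutions to the Signorini problem in $\R^{n+1}$ has no degenerate free boundary points if $n\le 3$, and has a degenerate set of dimension at most $n-3-\alpha_\circ$ if $n\ge4$.

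We give a short proof of the full theorem. From the theory of the Signorini problem it uses only the interior regularity of solutions and the formulas of Almgren and Weiss. In particular, the convergence theorem at cubic points, on which the original proof relies, is obtained from an elementary inequality for the Weiss energy.
\end{abstract}

\maketitle

\section{Introduction}

The Signorini problem, or thin obstacle problem, describes a harmonic function that is constrained to stay above an obstacle on a hypersurface. It originates in the study of elastic bodies in unilateral contact, and it is the local form of the obstacle problem for $(-\Delta)^{1/2}$; see \cite{PSU12,Fer22} for introductions.

In obstacle problems the non-regular part of the free boundary can be as large as the regular part, but one expects a small change of the data to remove it. For the classical obstacle problem this is a conjecture of Schaeffer \cite{Sch74}. It was established in the plane by Monneau \cite{Mon03}, in dimensions three and four by Figalli, Ros-Oton, and Serra \cite{FRS20}, and in dimension five in a recent preprint of Kim \cite{Kim26}. For the Signorini problem, the planar case is due to Fern\'andez-Real and Ros-Oton \cite{FR21}, and dimensions three and four to Fern\'andez-Real and Torres-Latorre \cite{FT23}. The latter result now has a fractional version \cite{CC24} and a parabolic one \cite{CCT26}.

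The proof in \cite{FT23} draws on much of the fine theory of the free boundary: the uniqueness of quadratic blow-ups \cite{GP09}, the logarithmic epiperimetric inequality \cite{CSV20}, the second blow-up analysis \cite{FJ21}, the cleaning estimates of \cite{FR21}, and the rate of convergence at cubic points \cite{SY23}. The purpose of this note is to prove the same theorem in a few pages, without quoting any of these results.

\subsection{The Signorini problem and the free boundary}
We write $x=(x',x_{n+1})$ and identify $\R^n$ with the \emph{thin space} $\{x_{n+1}=0\}$. A \emph{solution} in $B_1\subset\R^{n+1}$ is a continuous $H^1\loc$ function $v$, even in $x_{n+1}$, such that
\begin{equation}\label{eq:signorini}
\left\{\begin{array}{rcll}
v&\ge&0&\text{on } B_1':=B_1\cap\{x_{n+1}=0\},\\
\Delta v&\le&0&\text{in } B_1,\\
\Delta v&=&0&\text{in } B_1\setminus\Lambda(v),
\end{array}\right.
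\end{equation}
where $\Lambda(v):=B_1'\cap\{v=0\}$ is the \emph{contact set}. Solutions in other balls are defined in the same way. The \emph{free boundary} $\Gamma(v)$ is the boundary of $\Lambda(v)$ relative to $B_1'$.

Each free boundary point has a \emph{frequency} $\kappa$, which is the order of vanishing of $v$ there (see subsection~\ref{ss:frequency}). By \cite{ACS08}, either $\kappa=3/2$ and the point is called \emph{regular}, or $\kappa\ge2$ and it is called \emph{degenerate}. The set of degenerate points is denoted by $\Deg(v)$.

\subsection{Main result}
Following \cite{FT23}, we consider functions $u:\overline{B_1}\times[-1,1]\to\R$ such that every $u(\cdot,t)$ is a solution and, whenever $-1\le t<t'\le1$,
\begin{equation}\label{eq:monotonicity}
\left\{\begin{array}{rcll}
u(\cdot,t')-u(\cdot,t)&\ge&0&\text{in }\overline{B_1},\\
u(\cdot,t')-u(\cdot,t)&\ge&t'-t&\text{on }\p B_1\cap\{|x_{n+1}|\ge\frac12\},\\
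\|u(\cdot,t)\|_{C^{0,1}(B_1)}&\le&1.
\end{array}\right.
\end{equation}

\begin{thm}[Fern\'andez-Real and Torres-Latorre \cite{FT23}]\label{thm:main}
Let $u$ be a family of solutions satisfying \eqref{eq:monotonicity}. For almost every $t\in[-1,1]$ the following holds.
\begin{itemize}
\item[(a)] If $n\le3$, then $\Deg(u(\cdot,t))$ is empty.
\item[(b)] If $n\ge4$, then $\dimH\Deg(u(\cdot,t))\le n-3-\alpha_\circ$, where $\alpha_\circ>0$ depends only on $n$.
\end{itemize}
\end{thm}

The free boundary is smooth near regular points \cite{KPS15,DS16}. Hence, in dimensions $n+1\le4$, the whole free boundary is smooth for almost every $t$.

\begin{obs}[What is simplified]
There are four changes with respect to \cite{FT23}.
\begin{itemize}
\item All points of frequency at least $3$ are handled together, by an inequality that holds for every solution (Lemma~\ref{lem:loj}). It replaces the appeal to \cite{SY23}. The cleaning estimate then follows by evaluating two solutions at one point, with no barrier.
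\item A single blow-up argument (Lemma~\ref{lem:directions}) gives both dimensional bounds. It needs no continuity of the blow-ups and no uniform modulus of convergence, so \cite{CSV20} is not used.
\item The mean value inequality and an explicit subsolution clean both kinds of quadratic points at once (Proposition~\ref{prop:quadratic}).
\item Thanks to the frequency gap of Franceschini and Savin \cite{FS24}, for which we include a short proof, there are three strata instead of five. The classification of planar solutions is not needed.
\end{itemize}
\end{obs}

\begin{obs}[What is borrowed]
The scheme of the proof, which combines dimensional bounds for the whole family with cleaning estimates, is that of \cite{FRS20,FR21,FT23}. The separate treatment of ordinary and anomalous quadratic points is also taken from \cite{FT23}. The results of Section~\ref{sect:prelim} are known, or are small variants of known results, and we prove them so that no work is hidden. Frequency gaps have already been applied to generic regularity in \cite{CC24,CCT26,Kim26}. The precedents of the remaining steps are indicated where those steps appear.
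\end{obs}

\subsection{Plan of the paper}
Section~\ref{sect:prelim} collects the tools and ends with an outline of the argument. The dimensional bounds are proved in Section~\ref{sect:dim}. Sections~\ref{sect:quadratic} and~\ref{sect:cubic} contain the cleaning estimates at frequency $2$ and at frequency at least $3$. Theorem~\ref{thm:main} is deduced in Section~\ref{sect:conclusion}.

\section{Preliminaries}\label{sect:prelim}

Throughout, $v$ is a single solution and $u$ is a family as in Theorem~\ref{thm:main}. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\p B_1)$. For a radius $r$, we set $f_r:=f(r\,\cdot)$ and $B_r^+:=B_r\cap\{x_{n+1}>0\}$.

The first result that we quote is the interior estimate of \cite{AC04}: solutions in $B_1$ satisfy
\begin{equation}\label{eq:regularity}
\|v\|_{C^{1,1/2}(\overline{B_{1/2}^+})}\le C(n)\|v\|_{L^2(B_1)}.
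\end{equation}
Thus $\Delta v=2\p_{n+1}v(\cdot,0^+)\,\mathcal H^n|_{\R^n}$. Moreover, a sequence of solutions bounded in $L^2$ has a subsequence that converges to a solution, locally in $C^1$ up to the thin space on each side.

If $v$ and $\tilde v$ are solutions, then on the open set $\{v>\tilde v\}$ the first is harmonic and the second is superharmonic. Hence $(v-\tilde v)_+$ is subharmonic, and so is $|v-\tilde v|$. In particular,
\begin{equation}\label{eq:sup}
\sup_{B_{r/2}}|v-\tilde v|\le C(n)\|(v-\tilde v)_r\|.
\end{equation}

We will use two standard facts about positive harmonic functions.

\begin{lem}\label{lem:liouville}
Let $f$ be harmonic and $\lambda$-homogeneous in $\{x_{n+1}>0\}$, with $\lambda>1$. If $f$ does not change sign, then $f\equiv0$.
\end{lem}

\begin{proof}
Say $f\ge0$, and let $\mathbf e:=(0,\dots,0,1)$. Harnack's inequality in $B_1(\mathbf e)$ gives $s^\lambda f(\mathbf e)=f(s\mathbf e)\ge cs f(\mathbf e)$ for $0<s<1$. So $f(\mathbf e)=0$, and $f\equiv0$.
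\end{proof}

\begin{lem}\label{lem:hopf}
For each $R<1$ there is $c=c(n,R)>0$ such that
\[
u(\cdot,t')-u(\cdot,t)\ge c(t'-t)|x_{n+1}|\quad\text{in }B_R,\quad\text{whenever }t\le t'.
\]
\end{lem}

\begin{proof}
Let $\omega$ be harmonic in $B_1^+$ with boundary values $(x_{n+1}-\frac12)_+$. By \eqref{eq:monotonicity} and the maximum principle, $u(\cdot,t')-u(\cdot,t)\ge(t'-t)\omega$ in $B_1^+$. By Hopf's lemma, $\omega\ge cx_{n+1}$ in $B_R^+$.
\end{proof}

\subsection{The frequency formula}\label{ss:frequency}
Set
\[
\phi(r,f):=\frac{\int_{B_1}|\nabla f_r|^2}{\|f_r\|^2},\qquad Z_\kappa f:=x\cdot\nabla f-\kappa f,
\]
\[
W_\kappa(f,g):=\int_{B_1}\nabla f\cdot\nabla g-\kappa\langle f,g\rangle,\qquad W_\kappa(f):=W_\kappa(f,f).
\]
If $f$ and $g$ are linear combinations of solutions defined near $\overline{B_1}$, an integration by parts gives
\begin{equation}\label{eq:green}
W_\kappa(f,g)=\langle Z_\kappa f,g\rangle-\int_{B_1}g\,\Delta f.
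\end{equation}

The other two results that we quote are the following. If $0\in\Gamma(v)$, then Almgren's function $\phi(r,v)$ is nondecreasing in $r$ \cite[Lemma 1]{ACS08}, and for $\kappa>0$ the Weiss formula
\begin{equation}\label{eq:weiss}
r\frac{d}{dr}W_\kappa(r^{-\kappa}v_r)=2\|Z_\kappa(r^{-\kappa}v_r)\|^2
\end{equation}
holds \cite[Theorem 1.4.1]{GP09}. Both are direct consequences of the Rellich identity.

The frequency of $x\in\Gamma(v)$ is $\phi(0^+,v(x+\cdot))$. We denote by $\Gamma_\kappa(v)$ and $\Gamma_{\ge\kappa}(v)$ the sets of free boundary points with frequency equal to $\kappa$ and at least $\kappa$. Thus $\Deg(v)=\Gamma_{\ge2}(v)$.

The homogeneous quadratic harmonic polynomials that are even in $x_{n+1}$ are
\[
p_A(x):=x'\cdot Ax'-(\tr A)\,x_{n+1}^2,
\]
where $A$ is a symmetric $n\times n$ matrix. Those in $\Pdos:=\{p_A:A\ge0\}$ are solutions. By \eqref{eq:green}, $W_2(p_A,\cdot)=0$. The next lemma is a form of the frequency formula in \cite{FJ21}, which goes back to \cite{FS19}. It contains the Monneau formula of \cite{GP09}.

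\begin{lem}\label{lem:freq}
Let $0\in\Deg(v)$, $p\in\Pdos$, and $w:=v-p\not\equiv0$. Then $\phi(r,w)\ge2$ and
\begin{equation}\label{eq:freq}
r\phi'(r,w)\ge2\,\frac{\|Z_{\phi(r,w)}w_r\|^2}{\|w_r\|^2}.
\end{equation}
If $\lambda\le\phi(0^+,w)$, then $r^{-\lambda}\|w_r\|$ is nondecreasing and $w=O(|x|^\lambda)$.
\end{lem}

\begin{proof}
By \eqref{eq:sup} and analyticity off the thin space, $\|w_r\|>0$. Let $f:=r^{-2}w_r$, $z:=r\p_rf=Z_2f$, and $g:=\phi(r,w)-2=W_2(f)/\|f\|^2$. Subtracting $p$ changes neither $W_2$ nor $Z_2$. Hence $W_2(f)=W_2(r^{-2}v_r)\ge0$, so $g\ge0$, and \eqref{eq:weiss} gives $r\p_rW_2(f)=2\|z\|^2$. Since $w\Delta w=-p\Delta v\ge0$, \eqref{eq:green} gives
\begin{equation}\label{eq:height}
\tfrac12\,r\p_r\|f\|^2=\langle f,z\rangle\ge g\|f\|^2.
\end{equation}
Therefore
\[
\tfrac12\,rg'\|f\|^2=\|z\|^2-g\langle f,z\rangle=\|z-gf\|^2+g\big(\langle f,z\rangle-g\|f\|^2\big)\ge\|z-gf\|^2,
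\]
which is \eqref{eq:freq}. The last assertion follows from \eqref{eq:height} and \eqref{eq:sup}.
\end{proof}

This allows us to take blow-ups, even if the solution varies along the sequence.

\begin{lem}\label{lem:blowup}
Let $v^k\to v$ uniformly near the origin, where $v^k$ and $v$ are solutions with a degenerate point at $0$. Let $p\in\Pdos$, $w^k:=v^k-p$, and $w:=v-p\not\equiv0$. Assume that
\[
\liminf_{k\to\infty}\phi(0^+,w^k)\ge\lambda:=\phi(0^+,w).
\]
If $r_k\to0$, then a subsequence of $f^k:=w^k_{r_k}/\|w^k_{r_k}\|$ converges weakly in $H^1\loc(\R^{n+1})$ to a $\lambda$-homogeneous function $q$. This function is even in $x_{n+1}$ and harmonic off the thin space, and $\|q\|=1$.
\end{lem}

\begin{proof}
Fix $R>1$. By \eqref{eq:regularity}, $\phi(r,w^k)\to\phi(r,w)$ for each small $r$. By monotonicity, it follows that $\phi(s,f^k)\to\lambda$ uniformly for $s\in(0,R]$. Integrating \eqref{eq:freq}, we get
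\begin{equation}\label{eq:pinch}
\int_0^R\frac{\|Z_\lambda f^k_s\|^2}{\|f^k_s\|^2}\,ds\to0.
\end{equation}
The integrand is at least $|s\p_s\log(s^{-\lambda}\|f^k_s\|)|^2$, and $\|f^k\|=1$, so $\|f^k_R\|\to R^\lambda$. Hence $f^k$ is bounded in $H^1(B_R)$. As $\|f_s^k\|\le\|f_R^k\|$ for $s\le R$, \eqref{eq:pinch} also shows that $Z_\lambda f^k\to0$ in $L^2(B_R)$. We conclude by weak compactness and the compactness of the trace on $\p B_1$.
\end{proof}

When $v^k=v$ for all $k$, we call $q$ a \emph{blow-up of $v-p$}. Blow-ups of $v$ itself are solutions, by \eqref{eq:regularity}. So the following result of Franceschini and Savin \cite{FS24} shows that $\Deg(v)=\Gamma_2(v)\cup\Gamma_{\ge3}(v)$.

\begin{lem}\label{lem:gap}
If $q$ is a $\kappa$-homogeneous solution with $2<\kappa<3$, then $q\equiv0$.
\end{lem}

\begin{proof}
In $\{x_{n+1}\ge0\}$, let $\bar q$ be the average of $q$ over all orthogonal transformations of $x'$. On the thin space, $\p_{n+1}\bar q\le0$ and $\bar q=a|x'|^\kappa$ with $a\ge0$. In particular, $\bar q$ is smooth up to the thin space away from the origin. The harmonic function $\p_{n+1}^2\bar q=-\Delta_{x'}\bar q$ is homogeneous of degree $\kappa-2\in(0,1)$. It is thus continuous up to the thin space, where it is nonpositive, and it grows sublinearly. By the Phragm\'en--Lindel\"of principle, it is nonpositive everywhere.

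It follows that $\p_{n+1}\bar q\le0$ in the half-space, and then $\p_{n+1}\bar q\equiv0$ by Lemma~\ref{lem:liouville}. Since $\p_{n+1}q(\cdot,0^+)$ is nonpositive and has zero averages, it vanishes. So $q$ is an entire harmonic function with noninteger homogeneity, and $q\equiv0$.
\end{proof}

Boldface will denote unions over the family; for instance, $\bG_{\ge2}:=\bigcup_t\Gamma_{\ge2}(u(\cdot,t))$. A solution vanishes quadratically at a degenerate point, by Lemma~\ref{lem:freq}. In view of Lemma~\ref{lem:hopf}, each $x\in\bG_{\ge2}$ is therefore degenerate for exactly one value of $t$, which we call $\tau(x)$. Thus
\[
\Deg(u(\cdot,t))=\tau^{-1}(t).
\]
We also write $u^x:=u(x+\cdot,\tau(x))$.

\subsection{Quadratic points}
If $q$ is a $2$-homogeneous solution and $I$ is the identity matrix, \eqref{eq:green} gives $0=W_2(q,p_I)=-\int_{B_1}|x'|^2\Delta q$. Hence $q$ is harmonic, that is, $q\in\Pdos$. The next lemma gathers what we need from \cite{GP09,FJ21}.

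\begin{lem}\label{lem:second}
If $0\in\Gamma_2(v)$, then $v=p_2+o(|x|^2)$ for some nonzero $p_2\in\Pdos$. If $v\not\equiv p_2$, then every blow-up $q$ of $v-p_2$ is a harmonic polynomial, and
\begin{equation}\label{eq:normal}
\langle q,p-p_2\rangle\le0\quad\text{for all }p\in\Pdos.
\end{equation}
\end{lem}

\begin{proof}
The blow-ups of $v$ lie in $\Pdos$, and $r^{-2}\|v_r\|$ is bounded as $r\to0$. So $r^{-2}v_r$ converges to some $p_2\in\Pdos$ along a sequence. Let $w:=v-p_2$. By monotonicity, $r^{-2}\|w_r\|\to0$ as $r\to0$, and then $w=o(|x|^2)$ by \eqref{eq:sup}. If $w\equiv0$ there is nothing more to prove, so assume $w\not\equiv0$.

For $p\in\Pdos$, the monotonicity of $r^{-2}\|(v-p)_r\|$ gives $\|r^{-2}w_r+p_2-p\|\ge\|p_2-p\|$. Squaring, we find
\[
2\Big\langle\frac{w_r}{\|w_r\|},\,p-p_2\Big\rangle\le r^{-2}\|w_r\|\to0,
\]
which proves \eqref{eq:normal}. If $p_2$ were zero, $q$ would belong to $\Pdos$, and \eqref{eq:normal} would fail for $p=q$. Hence $p_2\ne0$.

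The zero set $L$ of $p_2$ in the thin space is then a linear space of dimension at most $n-1$. A compact set disjoint from $L$ is disjoint from $\Lambda(v_r)$ for small $r$, so $q$ is harmonic outside $L$. Since $L$ has zero capacity in $\R^{n+1}$ and $q\in H^1\loc$, $q$ is harmonic everywhere. Being homogeneous, it is a polynomial.
\end{proof}

In particular, $\phi(0^+,v-p_2)$ is an integer. The point is called \emph{anomalous} if this integer is $2$. It is called \emph{ordinary} otherwise, including when $v\equiv p_2$. This splits $\Gamma_2(v)$ into $\Gamma_2^{\rm a}(v)$ and $\Gamma_2^{\rm o}(v)$. By Lemma~\ref{lem:freq},
\begin{equation}\label{eq:quadratic_expansion}
v=p_2+O(|x|^\lambda),\qquad\text{where }
\lambda=\begin{cases}2&\text{if }0\in\Gamma_2^{\rm a}(v),\\ 3&\text{if }0\in\Gamma_2^{\rm o}(v).\end{cases}
\end{equation}

\subsection{Cubic points}
Let $\mathcal Q_3$ be the vector space of $3$-homogeneous $H^1\loc$ functions that are even in $x_{n+1}$, vanish on the thin space, and are harmonic off it. By odd reflection, its elements are
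\[
P_A(x):=|x_{n+1}|\big(\tfrac13(\tr A)\,x_{n+1}^2-x'\cdot Ax'\big),
\]
with $A$ symmetric. Since $\Delta P_A=-2(x'\cdot Ax')\,\mathcal H^n|_{\R^n}$, the function $P_A$ is a solution exactly when $A\ge0$.

Let $v$ be a solution near $\overline{B_1}$. Computing $W_3(v,P_I)=W_3(P_I,v)$ with \eqref{eq:green}, we obtain the moment identity (cf.\ \cite[Appendix B]{FRS20})
\begin{equation}\label{eq:moment}
\langle Z_3v,P_I\rangle=2\int_{B_1'}|x'|^2\,v.
\end{equation}
In particular, a $3$-homogeneous solution vanishes on the thin space, so it equals $P_A$ for some $A\ge0$.

\subsection{Geometric measure theory tools}
The following covering lemmas are variants of Lemma 7.3 and Corollary 7.8 in \cite{FRS20}.

\begin{lem}\label{lem:reifenberg}
Let $E\subset\R^n$, let $m\ge0$ be an integer, and let $F$ be a map from $E$ to a separable metric space. Assume that for every $x\in E$ and every sequence $r_k\to0^+$ there are a subsequence and a linear space $V$, with $\dim V\le m$, such that the following holds along the subsequence: if $x_k\in E$, $|x_k-x|\le r_k$, and $F(x_k)\to F(x)$, then all accumulation points of $(x_k-x)/r_k$ lie in $V$. Then $\dimH E\le m$.
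\end{lem}

\begin{proof}
Fix $\eps\in(0,1)$. For each $x\in E$ there is $j\in\N$ such that, for all $r\le1/j$, the set
\[
\{y\in E:\ |y-x|\le r,\ \operatorname{dist}(F(y),F(x))\le1/j\}
\]
lies within distance $\eps r$ of a plane of dimension at most $m$. Indeed, otherwise there is a bad radius $r_j\le1/j$ for every $j$. Taking $V$ for this sequence, we find points $x_j$ in the sets above with $\operatorname{dist}(x_j-x,V)>\eps r_j$, against the assumption.

By separability, $E$ is a countable union of pieces such that $j$ is constant on each piece, and both the piece and its image under $F$ have diameter at most $1/j$. Any subset of a piece with diameter at most $r\le1/j$ is then a union of at most $C(n)\eps^{-m}$ sets of diameter at most $\eps r$. Iterating, we see that each piece, and hence $E$, has dimension at most $m+\log C(n)/|\log\eps|$. Now let $\eps\to0$.
\end{proof}

\begin{lem}\label{lem:sard}
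Let $E\subset\R^n$ with $\dimH E\le m$, let $\tau:E\to\R$, and let $\gamma>0$. Assume that for each $x\in E$ there are $C,\rho>0$ such that
\begin{equation}\label{eq:cleaning}
\tau(y)-\tau(x)\le C|y-x|^\gamma\quad\text{for all }y\in E\cap B_\rho(x).
\end{equation}
Then, for almost every $t$, the set $\tau^{-1}(t)$ is empty if $m<\gamma$, and has dimension at most $m-\gamma$ if $m\ge\gamma$.
\end{lem}

\begin{proof}
After splitting $E$ into countably many pieces, we may assume that $C$ and $\rho$ do not depend on $x$ and that $\operatorname{diam}E<\rho$. Then $|\tau(y)-\tau(x)|\le C|y-x|^\gamma$ on $E$.

Let $s\ge0$ with $s+\gamma>m$. For each $k$, write $E=\bigcup_iU_{ki}$ with $\operatorname{diam}U_{ki}<d_{ki}$ and $\sum_id_{ki}^{s+\gamma}\le2^{-k}$. Each $\tau(U_{ki})$ lies in an interval $I_{ki}$ of length $Cd_{ki}^\gamma$. The functions $g_k:=\sum_id_{ki}^s\chi_{I_{ki}}$ satisfy $\int g_k\le C2^{-k}$, so $g_k(t)\to0$ for almost every $t$. The sets $U_{ki}$ with $t\in I_{ki}$ cover $\tau^{-1}(t)$, and hence $\mathcal H^s(\tau^{-1}(t))=0$ for such $t$. If $m<\gamma$, take $s=0$. Otherwise, let $s\downarrow m-\gamma$ along a sequence.
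\end{proof}

\subsection{Sketch of the proof}
An inequality like \eqref{eq:cleaning} is called a \emph{cleaning estimate}. It says that, once $t$ exceeds $\tau(x)+Cr^\gamma$, no point of $E$ with parameter $t$ is left in $B_r(x)$. By Lemma~\ref{lem:gap},
\begin{equation}\label{eq:strata}
\bG_{\ge2}=\bG_2^{\rm o}\cup\bG_2^{\rm a}\cup\bG_{\ge3}.
\end{equation}
We will apply Lemma~\ref{lem:sard} to each of these sets with the values below. Here $\eps\in(0,1)$ is arbitrary and $\beta>0$ is a dimensional constant.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
Set & Dimension bound $m$ & Cleaning exponent $\gamma$ & $m-\gamma$\\ \hline
$\bG_2^{\rm o}$ & $n-1$ & $3-\eps$ & $n-4+\eps$\\ \hline
$\bG_2^{\rm a}$ & $n-2$ & $2-\eps$ & $n-4+\eps$\\ \hline
$\bG_{\ge3}$ & $n-1$ & $2+\beta$ & $n-3-\beta$\\ \hline
\end{tabular}
\end{center}

\section{Dimensional bounds for \texorpdfstring{$\bG_{\ge2}$ and $\bG_2^{\rm a}$}{the degenerate and anomalous sets}}\label{sect:dim}

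This section provides the second column of the table.

\begin{prop}\label{prop:dim}
The following bounds hold.
\begin{itemize}
\item[(a)] $\dimH\bG_{\ge2}\le n-1$.
\item[(b)] $\dimH\bG_2^{\rm a}\le n-2$ if $n\ge2$, and $\bG_2^{\rm a}=\emptyset$ if $n=1$.
\end{itemize}
\end{prop}

Both follow from one restriction on the directions along which degenerate points can accumulate. It takes the place of Lemmas 3.2 and 4.4--4.6 in \cite{FT23}. As there and in \cite[Section 6]{FRS20}, the idea is to blow up two ordered solutions at the same time.

\begin{lem}\label{lem:directions}
Let $x_0,x_k\in\bG_{\ge2}$ and $r_k\to0$ be such that
\[
y_k:=\frac{x_k-x_0}{r_k}\to e\qquad\text{and}\qquad u(\cdot,\tau(x_k))\to u(\cdot,\tau(x_0))\ \text{uniformly}.
\]
Let $p$ be either $0$ or, if $x_0\in\bG_2^{\rm a}$, the polynomial $p_2$ of $u^{x_0}$. Set $w:=u^{x_0}-p$ and $w^k:=u^{x_k}-p$, and assume that
\[
\liminf_{k\to\infty}\phi(0^+,w^k)\ge\lambda:=\phi(0^+,w)\qquad\text{and}\qquad\frac{w_{r_k}}{\|w_{r_k}\|}\rightharpoonup q\ \text{in }H^1\loc.
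\]
Then $\p_eq=\p_\xi p$ for some $\xi\in\R^n$. In particular, $\p_eq=0$ if $p=0$.
\end{lem}

\begin{proof}
By \eqref{eq:monotonicity}, the function
\[
u(x_k+r_k\,\cdot,\tau(x_k))-u(x_k+r_k\,\cdot,\tau(x_0))=w^k_{r_k}-w_{r_k}(y_k+\cdot)-\ell_k
\]
does not change sign. Here $\ell_k:=r_k^2\big(p(y_k+\cdot)-p\big)=r_k^2\,(\p_{y_k}p)(\cdot+y_k/2)$ is affine. We divide by $\|w^k_{r_k}\|+\|w_{r_k}\|+\|\ell_k\|$ and pass to the limit along a subsequence, using Lemma~\ref{lem:blowup}. This gives a function
\[
h=aQ-b\,q(e+\cdot)-\ell,\qquad a,b\ge0,\quad a+b+\|\ell\|=1,
\]
that does not change sign in $\R^{n+1}$. Both $Q$ and $q$ are even, $\lambda$-homogeneous, harmonic off the thin space, and of norm one. Moreover, $\ell=(\p_\zeta p)(\cdot+e/2)$ for some $\zeta\in\R^n$.

As $R\to\infty$, we have $R^{-\lambda}h_R\to aQ-bq$ pointwise off the thin space. By Lemma~\ref{lem:liouville}, $aQ=bq$, and so $a=b$. If $b=0$, then $\ell$ would be a nonzero affine function that vanishes at $-e/2$ and does not change sign, which is impossible. Hence $b>0$ and $h=b\,(q-q(e+\cdot))-\ell$.

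We now look at the next order. Off the thin space,
\[
\lim_{R\to\infty}R^{1-\lambda}h_R=
\begin{cases}-b\,\p_eq&\text{if }\lambda>2,\\ -b\,\p_eq-\p_\zeta p&\text{if }\lambda=2,\end{cases}
\]
and this limit does not change sign either. If $\lambda>2$, it vanishes by Lemma~\ref{lem:liouville}, and we take $\xi=0$. If $\lambda=2$, then $q$ is an even quadratic polynomial for either choice of $p$ (see Lemma~\ref{lem:second} and the lines before it). The limit is then a linear function of $x'$, so it vanishes, and we take $\xi=-\zeta/b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dim}]
We use Lemma~\ref{lem:reifenberg} with
\[
F(x):=\big(u(\cdot,\tau(x)),\,\phi(0^+,u^x)\big)\in C(\overline{B_1})\times\R.
\]

(a) Given $x_0\in\bG_{\ge2}$ and $r_k\to0$, choose a subsequence that produces a blow-up $q$ of $u^{x_0}$. By Lemma~\ref{lem:directions} with $p=0$, all the accumulation points in Lemma~\ref{lem:reifenberg} lie in $V:=\{e\in\R^n:\p_eq=0\}$. If $V=\R^n$, then $q$ depends only on $x_{n+1}$, so it is affine in $\{x_{n+1}>0\}$. This is impossible, since $q$ is nonzero and has homogeneity at least $2$. Hence $\dim V\le n-1$.

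(b) Given $x_0\in\bG_2^{\rm a}$ and $r_k\to0$, choose a subsequence that produces a blow-up $q$ of $u^{x_0}-p_2$. Write $p_2=p_A$ and $q=p_M$. We apply Lemma~\ref{lem:directions} twice. The first time we take $p=0$, for which the blow-up is $p_2/\|p_2\|$. The second time we take $p=p_2$. In both cases $\lambda=2$, so the assumption on the frequencies holds by Lemma~\ref{lem:freq}. It follows that all the accumulation points lie in
\[
V:=\{e\in\R^n:\ Ae=0,\ Me\in\operatorname{Im}A\}.
\]

Suppose that $\dim V\ge n-1$. Since $A\ge0$ and $A\ne0$, we must have $A=\nu\otimes\nu$ and $V=\nu^\perp$ for some $\nu\ne0$. The quadratic form of $M$ vanishes on $V$, so $x'\cdot Mx'=2(\eta\cdot x')(\nu\cdot x')$ for some $\eta\in\R^n$. Consequently,
\[
p_2+sq+s^2p_{\eta\otimes\eta}=p_{(\nu+s\eta)\otimes(\nu+s\eta)}\in\Pdos\quad\text{for all }s\in\R.
\]
Then \eqref{eq:normal} gives $s+O(s^2)\le0$, which is false for small $s>0$. Hence $\dim V\le n-2$. For $n=1$ this means that no point $x_0\in\bG_2^{\rm a}$ exists.
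\end{proof}

\section{Quadratic points}\label{sect:quadratic}

We prove the cleaning estimates at ordinary and anomalous points together.

\begin{prop}\label{prop:quadratic}
Let $x_0\in\bG_2$ and $\eps\in(0,1)$. Set $\lambda=2$ if $x_0\in\bG_2^{\rm a}$ and $\lambda=3$ if $x_0\in\bG_2^{\rm o}$. Then there are $C,\rho>0$ such that
\[
\tau(y)-\tau(x_0)\le C|y-x_0|^{\lambda-\eps}\quad\text{for all }y\in\bG_{\ge2}\cap B_\rho(x_0).
\]
\end{prop}

Near a quadratic point the contact set is so thin that Lemma~\ref{lem:hopf} can be improved. The next lemma is a version of \cite[Lemma 4.2]{FT23}, with an explicit subsolution in place of a spherical eigenfunction.

\begin{lem}\label{lem:gain}
Let $x_0\in\bG_2$, $t_0:=\tau(x_0)$, and $\eps\in(0,1)$. Then there are $c,\rho>0$ such that
\[
\fint_{B_r(x_0)}\big(u(\cdot,t)-u(\cdot,t_0)\big)\ge c(t-t_0)r^\eps\quad\text{for all }r\le\rho\text{ and }t\ge t_0.
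\]
\end{lem}

\begin{proof}
Choose coordinates centered at $x_0$ in which $p_2(x',0)\ge cx_1^2$. Let
\[
d:=(x_1^2+x_{n+1}^2)^{1/2},\qquad\psi:=d^\eps-\frac{\eps}{2n}|x|^\eps.
\]
In the nonempty cone $\{\psi>0\}$ we have $0<d\le|x|$, and so
\[
\Delta\psi=\eps^2d^{\eps-2}-\eps^2\,\frac{\eps+n-1}{2n}\,|x|^{\eps-2}\ge0.
\]
On the thin space, $\psi\ge0$ implies $p_2\ge c|x|^2$. By Lemma~\ref{lem:second}, we can thus fix a small $\rho$ such that $\{\psi\ge0\}\cap\overline{B_\rho}$ meets $\Lambda:=\Lambda(u(\cdot,t_0))$ only at the origin.

The function $h:=u(\cdot,t)-u(\cdot,t_0)$ is nonnegative. It is harmonic outside $\Lambda$, because $\Lambda(u(\cdot,t))\subset\Lambda$. The compact set $K:=\{\psi\ge0\}\cap\p B_\rho$ is at positive distance from $\Lambda$. So the mean value property on balls of a fixed small radius, together with Lemma~\ref{lem:hopf}, gives $h\ge c(t-t_0)$ on $K$, with $c$ independent of $t$. By the maximum principle in $\{\psi>0\}\cap B_\rho$, we get $h\ge c(t-t_0)\psi_+$ in $B_\rho$. Since $\psi_+$ is $\eps$-homogeneous, averaging over $B_r$ finishes the proof.
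\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quadratic}]
Let $r:=|y-x_0|$ be small. We may assume that $t:=\tau(y)>t_0:=\tau(x_0)$. The polynomial $p_2$ is harmonic and nonnegative on the thin space, so \eqref{eq:quadratic_expansion} gives
\[
\fint_{B_{2r}(y)}u(\cdot,t_0)\ge p_2(y-x_0)-Cr^\lambda\ge-Cr^\lambda.
\]
Now $u(\cdot,t)$ is superharmonic, it lies above $u(\cdot,t_0)$, and $B_r(x_0)\subset B_{2r}(y)$. Hence, by Lemma~\ref{lem:gain},
\[
0=u(y,t)\ge\fint_{B_{2r}(y)}u(\cdot,t)\ge c(t-t_0)r^\eps-Cr^\lambda.\qedhere
\]
\end{proof}

\section{Cubic and higher order points}\label{sect:cubic}

It remains to find a cleaning exponent larger than $2$ on $\bG_{\ge3}$.

\begin{prop}\label{prop:cubic}
There is $\beta=\beta(n)>0$ such that, for every $R<1$,
\[
|\tau(x)-\tau(y)|\le C(n,R)\,|x-y|^{2+\beta}\quad\text{for all }x,y\in\bG_{\ge3}\cap B_R.
\]
\end{prop}

The main step is a gradient inequality of \L ojasiewicz--Simon type (cf.\ \cite{Sim83}). It does not require the solution to be close to a cubic profile. Projecting onto homogeneous solutions and arguing by compactness is a familiar way to obtain decay of the Weiss energy; see \cite{Shi20}, and \cite{CCT26} for odd frequencies in the parabolic problem. Here the identity \eqref{eq:identity} makes the argument very short.

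\begin{lem}\label{lem:loj}
There is $\alpha=\alpha(n)>0$ such that every solution $v$ defined near $\overline{B_1}$ satisfies
\[
\alpha\,W_3(v)\le\|Z_3v\|^2.
\]
\end{lem}

\begin{proof}
We only need to consider solutions with $W_3(v)\ge0$. Let $P$ be the orthogonal projection of $v$ onto $\mathcal Q_3$ in $L^2(\p B_1)$. Set $w:=v-P$ and $z:=Z_3v=Z_3w$. By \eqref{eq:green}, $W_3(P)=0$. Also, $W_3(v,w)=\langle z,w\rangle$, because $w$ vanishes on $\Lambda(v)$. Expanding $W_3(v-w)=0$, we obtain
\begin{equation}\label{eq:identity}
W_3(v)+\int_{B_1}|\nabla w|^2=2\langle z,w\rangle+3\|w\|^2.
\end{equation}
It therefore suffices to prove that $\|w\|\le C(n)\|z\|$.

If this fails, there are solutions $v^k$ with $W_3(v^k)\ge0$, $\|w^k\|=1$, and $\|z^k\|\to0$. By \eqref{eq:identity}, $w^k$ is bounded in $H^1(B_1)$. A subsequence converges weakly to some $w^\infty$, and the traces converge in $L^2(\p B_1)$ and in $L^2(B_1')$. The limit is even and harmonic off the thin space. It is orthogonal to $\mathcal Q_3$, and $\|w^\infty\|=1$.

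On the thin space $w^k=v^k\ge0$, so \eqref{eq:moment} shows that $w^\infty=0$ on $B_1'$. Next, $z^k$ is continuous and is harmonic outside $\Lambda(v^k)$. It vanishes on $\Lambda(v^k)$, since $v^k$ and its tangential gradient vanish there. Hence $(z^k)^2$ is subharmonic, and $\int_{B_1}(z^k)^2\le\|z^k\|^2\to0$. Thus $Z_3w^\infty=0$, that is, $w^\infty$ is $3$-homogeneous. We have shown that $w^\infty\in\mathcal Q_3$, a contradiction.
\end{proof}

Integrating this inequality gives the expansion that Savin and Yu \cite{SY23} proved at cubic points; see \cite{CV24} for a proof by an epiperimetric inequality.

\begin{lem}\label{lem:expansion}
Let $v$ be a solution in $B_1$ with $|v|\le1$ and $0\in\Gamma_{\ge3}(v)$. Then there is a matrix $A\ge0$, possibly zero, such that $|A|\le C(n)$ and
\[
|v-P_A|\le C(n)|x|^{3+\alpha}\quad\text{in }B_{1/4}.
\]
\end{lem}

\begin{proof}
For $r\le\frac12$, let $f(r):=r^{-3}v_r$ and $W(r):=W_3(f(r))$. We have $W\ge0$ because $\phi(r,v)\ge3$, and $W(\frac12)\le C$ by \eqref{eq:regularity}. By \eqref{eq:weiss} and Lemma~\ref{lem:loj}, $rW'\ge2\alpha W$. Hence $W(r)\le Cr^{2\alpha}$. Since $r\p_rf=Z_3f$, the Cauchy--Schwarz inequality and \eqref{eq:weiss} give, for $r/2\le s\le r$,
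\[
\|f(r)-f(s)\|\le\int_s^r\|Z_3f(\rho)\|\,\frac{d\rho}{\rho}\le W(r)^{1/2}\le Cr^\alpha.
\]
Summing over dyadic scales, we see that $f(r)$ has a limit in $L^2(\p B_1)$ as $r\to0$. The $3$-homogeneous extension $P$ of this limit satisfies $\|P\|\le C$ and $\|(v-P)_r\|\le Cr^{3+\alpha}$. In particular, $f(r)\to P$ in $L^2\loc(\R^{n+1})$. So $P$ is a $3$-homogeneous solution, and $P=P_A$ with $A\ge0$. The pointwise bound follows from \eqref{eq:sup}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cubic}]
We may assume that $\tau(x)\ge\tau(y)$ and, as $\tau$ is bounded, that $0<r:=|x-y|\le(1-R)/8$. Let $0<s\le r$ and $X:=(y',s)$. We apply Lemma~\ref{lem:expansion}, rescaled to $B_{1-R}$, to $u^x$ and to $u^y$. Since $A\ge0$ implies $P_A\le\frac13(\tr A)|x_{n+1}|^3$, the two expansions give
\[
u(X,\tau(x))\le Cs^3+Cr^{3+\alpha}\qquad\text{and}\qquad u(X,\tau(y))\ge-Cs^3.
\]
Subtracting and using Lemma~\ref{lem:hopf}, we get
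\[
c\,s\,\big(\tau(x)-\tau(y)\big)\le C\big(s^3+r^{3+\alpha}\big).
\]
The choice $s=r^{1+\alpha/3}$ proves the result with $\beta=2\alpha/3$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Lemma~\ref{lem:sard} to the restriction of $\tau$ to each nonempty set in \eqref{eq:strata}. By Proposition~\ref{prop:dim}, Proposition~\ref{prop:quadratic} with $\eps=\frac12$, and Proposition~\ref{prop:cubic}, we can take $(m,\gamma)$ equal to
\[
\big(n-1,\tfrac52\big)\ \text{on }\bG_2^{\rm o},\qquad\big(n-2,\tfrac32\big)\ \text{on }\bG_2^{\rm a},\qquad(n-1,2+\beta)\ \text{on }\bG_{\ge3}.
\]
In all three cases $m-\gamma\le n-3-\alpha_\circ$, where $\alpha_\circ:=\min\{\frac12,\beta\}>0$ depends only on $n$. Recall that $\Deg(u(\cdot,t))=\tau^{-1}(t)$. If $n\le3$, then $m<\gamma$ in each case, and this set is empty for almost every $t$. If $n\ge4$, it has dimension at most $n-3-\alpha_\circ$ for almost every $t$.
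\end{proof}

\begin{thebibliography}{CCT26}

\bibitem[AC04]{AC04} I. Athanasopoulos, L. Caffarelli, \emph{Optimal regularity of lower dimensional obstacle problems}, Zap. Nauchn. Sem. POMI \textbf{310} (2004), 49--66.

\bibitem[ACS08]{ACS08} I. Athanasopoulos, L. Caffarelli, S. Salsa, \emph{The structure of the free boundary for lower dimensional obstacle problems}, Amer. J. Math. \textbf{130} (2008), 485--498.

\bibitem[CC24]{CC24} M. Carducci, R. Colombo, \emph{Generic regularity of free boundaries in the obstacle problem for the fractional Laplacian}, arXiv:2412.16066.

\bibitem[CCT26]{CCT26} M. Carducci, R. Colombo, C. Torres-Latorre, \emph{The singular set in the thin Stefan problem}, arXiv:2610.10751.

\bibitem[CV24]{CV24} M. Carducci, B. Velichkov, \emph{An epiperimetric inequality for odd frequencies in the thin obstacle problem}, arXiv:2409.12110.

\bibitem[CSV20]{CSV20} M. Colombo, L. Spolaor, B. Velichkov, \emph{Direct epiperimetric inequalities for the thin obstacle problem and applications}, Comm. Pure Appl. Math. \textbf{73} (2020), 384--420.

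\bibitem[DS16]{DS16} D. De Silva, O. Savin, \emph{Boundary Harnack estimates in slit domains and applications to thin free boundary problems}, Rev. Mat. Iberoam. \textbf{32} (2016), 891--912.

\bibitem[Fer22]{Fer22} X. Fern\'andez-Real, \emph{The thin obstacle problem: a survey}, Publ. Mat. \textbf{66} (2022), 3--55.

\bibitem[FJ21]{FJ21} X. Fern\'andez-Real, Y. Jhaveri, \emph{On the singular set in the thin obstacle problem: higher order blow-ups and the very thin obstacle problem}, Anal. PDE \textbf{14} (2021), 1599--1669.

\bibitem[FR21]{FR21} X. Fern\'andez-Real, X. Ros-Oton, \emph{Free boundary regularity for almost every solution to the Signorini problem}, Arch. Ration. Mech. Anal. \textbf{240} (2021), 419--466.

\bibitem[FT23]{FT23} X. Fern\'andez-Real, C. Torres-Latorre, \emph{Generic regularity of free boundaries for the thin obstacle problem}, Adv. Math. \textbf{433} (2023), 109323.

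\bibitem[FRS20]{FRS20} A. Figalli, X. Ros-Oton, J. Serra, \emph{Generic regularity of free boundaries for the obstacle problem}, Publ. Math. IH\'ES \textbf{132} (2020), 181--292.

\bibitem[FS19]{FS19} A. Figalli, J. Serra, \emph{On the fine structure of the free boundary for the classical obstacle problem}, Invent. Math. \textbf{215} (2019), 311--366.

\bibitem[FS24]{FS24} F. Franceschini, O. Savin, \emph{A note on the frequency gaps between integers in the thin obstacle problem}, arXiv:2412.13425; see also Theorem 2 in \emph{Solutions to the thin obstacle problem with non-2D frequency}, arXiv:2504.16486.

\bibitem[GP09]{GP09} N. Garofalo, A. Petrosyan, \emph{Some new monotonicity formulas and the singular set in the lower dimensional obstacle problem}, Invent. Math. \textbf{177} (2009), 415--461.

\bibitem[Kim26]{Kim26} S. Kim, \emph{Generic regularity for the classical obstacle problem in dimension five}, arXiv:2611.39276.

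\bibitem[KPS15]{KPS15} H. Koch, A. Petrosyan, W. Shi, \emph{Higher regularity of the free boundary in the elliptic Signorini problem}, Nonlinear Anal. \textbf{126} (2015), 3--44.

\bibitem[Mon03]{Mon03} R. Monneau, \emph{On the number of singularities for the obstacle problem in two dimensions}, J. Geom. Anal. \textbf{13} (2003), 359--389.

\bibitem[PSU12]{PSU12} A. Petrosyan, H. Shahgholian, N. Uraltseva, \emph{Regularity of Free Boundaries in Obstacle-Type Problems}, Grad. Stud. Math. 136, Amer. Math. Soc., 2012.

\bibitem[SY23]{SY23} O. Savin, H. Yu, \emph{Contact points with integer frequencies in the thin obstacle problem}, Comm. Pure Appl. Math. \textbf{76} (2023); arXiv:2103.04013.

\bibitem[Sch74]{Sch74} D. Schaeffer, \emph{An example of generic regularity for a non-linear elliptic equation}, Arch. Ration. Mech. Anal. \textbf{57} (1974), 134--141.

\bibitem[Shi20]{Shi20} W. Shi, \emph{An epiperimetric inequality approach to the parabolic Signorini problem}, Discrete Contin. Dyn. Syst. \textbf{40} (2020); arXiv:1810.11791.

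\bibitem[Sim83]{Sim83} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. \textbf{118} (1983), 525--571.

\end{thebibliography}

\end{document}
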